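\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Separation of variables for the quantum generalized system with quartic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Schr\"odinger operator with the $1{:}6{:}8$ quartic potential and additional terms $q_2^{-2}$, $q_1^{-2}$, $q_1^{-6}$. Its classical counterpart was separated by Grigoryev and Tsiganov. An explicit integral transform sends each joint eigenfunction of this operator and its fourth order integral to a product $Q(u_1)Q(u_2)$. We prove that the joint spectrum is simple and consists exactly of the pairs for which one ordinary differential equation has a non-zero entire solution bounded on the real line. The eigenfunctions are recovered from this solution by a double integral.
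\end{abstract}

\section{Introduction.}

Separation of variables replaces a problem with several degrees of freedom by problems with one. In classical mechanics it amounts to a choice of canonical coordinates. In quantum mechanics two things are needed \cite{skl}. The first is an injective transform $S$ which sends the joint eigenfunctions of the commuting operators to products,
\[
S\psi=Q(u_1)\cdots Q(u_n),\qquad L(u,\partial_u,E_1,\dots,E_n)\,Q=0 .
\]
The second is a condition on $Q$ which selects the true eigenvalues $E_1,\dots,E_n$ and no others, as the condition of Pasquier and Gaudin does for the Toda chain \cite{pg}. For St\"ackel systems with quadratic integrals $S$ is a change of coordinates, see \cite{bdss}. When the variables of separation depend on the momenta, neither ingredient follows from the classical solution.

The system with Hamilton function
\begin{equation}\label{ham}
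H_1=\frac{p_1^2+p_2^2}{2}+\frac{c_1}{4}\left(q_1^4+6q_1^2q_2^2+8q_2^4\right)+\frac{c_2}{2}\left(q_1^2+4q_2^2\right)+\frac{2c_3}{q_2^2}+\frac{c_4}{q_1^2}+\frac{c_5}{q_1^6}
\end{equation}
is of this kind. It has an integral $H_2$ of fourth degree in the momenta \cite{h87}, and for $c_4=c_5=0$ it was separated in \cite{rrg}. Grigoryev and Tsiganov \cite{gt} separated it for all $c_4,c_5$ and obtained the relation
\begin{equation}\label{cl-sep}
\left(H_1+2c_1up_u^2-\frac{2u^2}{c_1}+\frac{2c_2u}{c_1}+\frac{2c_1c_3}{u}\right)^2-\frac{H_2}{4}+(2u-c_2)c_4-2c_1\sqrt{-2c_5}\,up_u=0 .
\end{equation}
It defines a non-hyperelliptic curve of genus three. For the repulsive sign $c_5>0$ their variables are complex on the real phase space. Later work on the $1{:}6{:}8$ system \cite{sot} and on the cubic H\'enon--Heiles systems \cite{ps} also concerns classical separation. Commuting operators for potentials of H\'enon--Heiles type go back to \cite{h84}, but we know of no quantum separation for (\ref{ham}) and no characterization of its spectrum.

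In this note we obtain both, for all real parameters with $c_1c_5\ne0$ for which the quantum Hamiltonian is bounded below. The separated equation is a quantization of (\ref{cl-sep}). It has real coefficients when $c_5>0$, and the spectral condition is that it has a non-zero entire solution bounded on the real line. The precise statement is the Theorem in Section 4.3.

The kernel of our transform is not new. It is the kernel of the product formula for the one-dimensional quartic oscillator, found by Truong \cite{tr} and, without the centrifugal term, independently by Halln\"as and Langmann \cite{hl}. For the link between product formulas and separation of variables see \cite{ks}. Here the coefficient of the quadratic term of that oscillator is turned into a second coordinate. We do not treat $c_5=0$, nor the cubic system of \cite{gt}, whose potential is unbounded below.

\section{Settings}

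In this section we define the operator and list the known facts that we use.

\subsection{The Schr\"odinger operator}

We put $p_k=-i\hbar\,\partial/\partial q_k$ in (\ref{ham}) and work in the quadrant $q_1,q_2>0$. For $c_1c_5\neq0$ the operator is bounded below exactly when
\begin{equation}\label{par}
c_1>0,\qquad c_5>0,\qquad 16c_3\ge-\hbar^2 ,
\end{equation}
and we assume this throughout. Let $a=(\hbar^2/8c_1)^{1/6}$ and
\[
b=\frac{4c_2a^4}{\hbar^2},\qquad \ell^2=\frac14+\frac{4c_3}{\hbar^2},\qquad \gamma=\frac3{16}-\frac{c_4}{2\hbar^2},\qquad \kappa=\frac{\sqrt{c_5/8}}{\hbar a^2}>0 .
\]
Any root $\ell>-1$ is allowed. After the dilation $q\to aq$ the operator is $\hbar^2/2a^2$ times
\[
-\partial_1^2-\partial_2^2+\frac{\ell^2-1/4}{q_2^2}+V,\qquad V=W+\frac{3/4-4\gamma}{q_1^2}+\frac{16\kappa^2}{q_1^6},
\]
where
\[
W=\rho^2+3\rho z+2z^2+b(\rho+2z),\qquad \rho=\frac{q_1^2}{4},\qquad z=\frac{q_2^2}{2}.
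\]

We write the wave function as $\psi=q_2^{\ell+1/2}\varphi(q_1,z)$. The self-adjoint operator is defined by the closure of the form
\begin{equation}\label{form}
\mathfrak a[\varphi]=\iint\left(|\nabla\varphi|^2+V|\varphi|^2\right)z^\ell\,dq_1dz,\qquad |\nabla\varphi|^2=|\partial_1\varphi|^2+2z|\partial_z\varphi|^2,
\end{equation}
from $C_c^\infty((0,\infty)\times[0,\infty))$ in $L^2(z^\ell dq_1dz)$. For $\ell\ge0$ this is the Friedrichs extension. For $c_3=0$ the values $\ell=-1/2$ and $\ell=1/2$ give the states on the half-plane that are even and odd in $q_2$. Since $V\ge C^{-1}(q_1^{-6}+q_1^4+z^2)-C$, comparison with the harmonic oscillator shows that the resolvent is compact.

The classical separation in \cite{gt} starts with a shift of $p_1$ by $\sqrt{-2c_5}/q_1^3$. Its quantum analogue is the real substitution
\begin{equation}\label{gauge}
\varphi=q_1^{3/2}\,e^{\kappa/(2\rho)}\,\Phi(\rho,z).
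\end{equation}
If $h$ is the logarithm of the prefactor, then $\partial_1^2h+(\partial_1h)^2=3/(4q_1^2)+16\kappa^2/q_1^6$. So the operator becomes
\begin{equation}\label{H}
H=-\rho\partial_\rho^2-\left(2-\frac\kappa\rho\right)\partial_\rho-\frac\gamma\rho+2w_z+3\rho z+\rho^2+b\rho,
\end{equation}
where
\begin{equation}\label{w}
w_z=-z\partial_z^2-(\ell+1)\partial_z+z^2+bz .
\end{equation}
It acts in $L^2(\mu z^\ell d\rho\,dz)$ with $\mu=\rho e^{\kappa/\rho}$, and $\rho H$ has polynomial coefficients.

Let $\cS$ be the Schwartz space on the closed half-plane $\rho\in\R$, $z\ge0$. Let $\cS_+$ be the subspace of functions vanishing for $\rho\le0$, and put $\cD=e^{-\kappa/(2\rho)}\cS_+\subset\cS_+$. Both $\cS_+$ and $\cD$ are invariant under $\rho^{\pm1},z,\partial_\rho,\partial_z$, and $\cD$ lies in the domain of $H$.

\subsection{Known facts}

Let
\[
F(t)=\sum_{n\ge0}\frac{t^n}{n!\,\Gamma(n+\ell+1)},\qquad tF''+(\ell+1)F'=F,
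\]
so that $F(-t)=t^{-\ell/2}J_\ell(2\sqrt t)$.

\smallskip\noindent
(A) The Airy transform $f\mapsto\int_\R\Ai(x+s)f(s)\,ds$ is an involution of the Schwartz space on $\R$, since it acts on Fourier transforms by $\hat f(k)\mapsto e^{ik^3/3}\hat f(-k)$. For $\ell>-1$ the Hankel transform $f\mapsto\int_0^\infty F(-tz)f(z)z^\ell dz$ is an involution of the Schwartz space on $[0,\infty)$, see \cite{dur}.

\smallskip\noindent
(B) Consider a system $U'=(\Lambda'(\xi)+R(\xi))U$. Suppose that $\Lambda$ is diagonal, with distinct entries that are polynomials in $\xi^{1/4}$ without constant terms, and that $R=O(1/\xi)$ is holomorphic in $\xi^{-1/4}$ near zero. Then every direction lies in an open sector in which there is a fundamental matrix $(\mathrm I+o(1))\,\xi^Pe^{\Lambda}$, with $P$ constant and diagonal \cite[\S\S12, 19]{was}.

\smallskip\noindent
(C) (Phragm\'en--Lindel\"of principle.) Let a function be holomorphic in a sector of opening $\beta\le2\pi$, continuous up to the sides and bounded on them. If it is $O(\exp C|\xi|^\alpha)$ with $\alpha\beta<\pi$, then it is bounded.

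\section{Variables of separation and separated equations}

\subsection{The transform}

Let us introduce
\begin{equation}\label{S}
\cK=\Ai(u_1+u_2+z+\rho+b)\,F(u_1u_2z),\qquad (S\Phi)(u_1,u_2)=\iint\cK\,\Phi(\rho,z)\,z^\ell\,d\rho\,dz .
\end{equation}
The variables $\sigma=u_1+u_2$, $t=-u_1u_2$ identify the quadrant $u_1\ge0\ge u_2$ with the half-plane $\sigma\in\R$, $t\ge0$. With $s=\rho+z$ we have $\cK=\Ai(\sigma+b+s)F(-tz)$. By (A), $S$ is a bijection of $\cS$ onto the Schwartz space in $(\sigma,t)$, and its inverse is
\begin{equation}\label{Sinv}
(S^{-1}G)(\rho,z)=\int_0^\infty du_1\int_{-\infty}^0du_2\;\cK\,G(u_1,u_2)\,(u_1-u_2)\,|u_1u_2|^\ell .
\end{equation}
If $\Phi\in\cS_+$, then $S\Phi$ extends to a symmetric entire function of $(u_1,u_2)$. Indeed, $0\le z\le s$ on the support of $\Phi$, so $\cK=O(e^{-s^{3/2}/2})$ there, locally uniformly in $(u_1,u_2)\in\mathbb C^2$.

Put $d=\partial_z-\partial_\rho$ and
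\[
T=w_z+\rho z,\qquad X=\partial_\rho^2-\rho-z-b,\qquad \Pi=zd^2+(\ell+1)d,\qquad Y=2zd+\ell+1,
\]
\begin{equation}\label{B}
B=T^2-\rho\,\Pi\,\rho-\frac\kappa2\,Y .
\end{equation}
Here and below products are compositions of operators. The separated operator is
\begin{equation}\label{L}
L=w_u^2-E\,w_u+K+\gamma u+\kappa y_u,\qquad y_u=u\partial_u+\frac{\ell+1}2,
\end{equation}
where $w_u$ is (\ref{w}) in the variable $u$ and $E,K$ are constants. We write $w_i,y_i,L_i$ for these operators in the variable $u_i$.

\begin{proposition}\label{p1}
On $\cS$ we have
\begin{equation}\label{key}
L_i\,S=S\,(B-ET+K)-u_i\,S\,(\rho H-E\rho),\qquad i=1,2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $u_1,u_2,z$, and let $A=\Ai(e_1+\rho+b)$. The equations for $\Ai$ and $F$ give
\[
(w_1+\rho u_1)\cK=-e_2AF-A'\bigl(2e_3F'+(\ell+1)F\bigr).
\]
The right-hand side is symmetric in $u_1,u_2,z$, so $w_i\cK=(T-\rho u_i)\cK$. Since $dA=0$, we also have
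\[
X\cK=(u_1+u_2)\cK,\qquad \Pi\cK=u_1u_2\cK,\qquad y_i\cK=\left(u_i\partial_\rho+\tfrac12Y\right)\cK .
\]
With respect to $z^\ell d\rho\,dz$ the operators $T$, $X$ and $\Pi=z^{-\ell}d\,z^{\ell+1}d$ are symmetric, while $\partial_\rho$ and $Y$ are antisymmetric. The boundary terms at $z=0$ contain $z^{\ell+1}$ and vanish. For $u_1\ge0\ge u_2$ all derivatives of $\cK$ grow at most polynomially. Integration by parts therefore gives
\begin{equation}\label{int}
\begin{gathered}
(u_1+u_2)S=SX,\qquad u_1u_2S=S\Pi,\\
w_iS=ST-u_iS\rho,\qquad y_iS=-u_iS\partial_\rho-\tfrac12SY .
\end{gathered}
\end{equation}
Using $u_i^2S=u_iSX-S\Pi$, $\;w_iu_i=u_iw_i-2y_i$ and $\Pi\rho+Y=\rho\Pi$, we get
\[
w_iu_iS=u_iS\,(T-X\rho+2\partial_\rho)+S\rho\Pi .
\]
Hence
\[
w_i^2S=w_iST-w_iu_iS\rho=S\,(T^2-\rho\Pi\rho)-u_iS\,(2\rho T-X\rho^2+2\partial_\rho\rho).
\]
By (\ref{H}) the last bracket equals $\rho H-\kappa\partial_\rho+\gamma$. Adding $(\gamma u_i+\kappa y_i)S$ we obtain
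\begin{equation}\label{N}
(w_i^2+\gamma u_i+\kappa y_i)\,S=SB-u_iS\rho H ,
\end{equation}
and (\ref{key}) follows from the formula for $w_iS$.
\end{proof}

\begin{remark}
Conjugation by $u^{\ell/2}$ turns $w_u$ into $-\partial_uu\partial_u+\ell^2/(4u)+u^2+bu$. In the units $\hbar=1$, $c_1=1/8$, the symbol of $L$ then gives relation (\ref{cl-sep}) with $E=2H_1$, the variable of \cite{gt} being $-u/4$. The parameters differ from the classical ones only by the shifts $1/4$ in $\ell^2$ and $3/16$ in $\gamma$. By (\ref{int}), $X$ and $\Pi$ are the quantum sum and product of the variables of separation.
\end{remark}

\subsection{The second integral}

Let us define
\begin{equation}\label{M}
M=TH-B,\qquad\text{so that}\qquad B-ET+K=T(H-E)-(M-K).
\end{equation}
This operator has order four, and its principal symbol is not a multiple of that of $H^2$.

\begin{proposition}\label{p2}
The operator $M$ commutes with $H$ and is symmetric on $\cD$.
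\end{proposition}

\begin{proof}
For commutativity we use the standard argument for separated equations \cite{er,bt}. Put $N_i=w_i^2+\gamma u_i+\kappa y_i$. By (\ref{int}) and (\ref{N}), $N_iS=w_iSH-SM$ on $\cS_+$. Thus
\[
N_2N_1S=w_1w_2SH^2-w_1SMH-w_2SHM+SM^2 .
\]
Exchanging the indices and subtracting, we get
\[
0=(w_1-w_2)S[H,M]=-(u_1-u_2)S\rho[H,M].
\]
Since $S$ is injective, $[H,M]=0$.

The operators $T$ and $H$ are symmetric for the weight $\mu z^\ell$. The formal adjoint of $B$ is $B^*=\mu^{-1}(B+\kappa Y)\mu$. With $m=\mu'/\mu=1/\rho-\kappa/\rho^2$ we have $m'+m^2=\kappa^2/\rho^4$, so
\[
\mu^{-1}Y\mu=Y-2zm,\qquad \mu^{-1}\Pi\mu=\Pi-mY+\frac{\kappa^2z}{\rho^4}.
\]
Together with $Y\rho=\rho Y-2z$ this gives
\[
B^*=B+\rho Y-z\left(2-\frac\kappa\rho\right).
\]
On the other hand, $[w_z,z]=-2z\partial_z-\ell-1$ gives
\[
[T,H]=-\rho Y+z\left(2-\frac\kappa\rho\right).
\]
Therefore $M^*=HT-B^*=TH-B=M$. There are no boundary terms on $\cD$.
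\end{proof}

\section{Spectrum of the generalized system with quartic potential}

\subsection{Eigenfunctions}

\begin{lemma}\label{l1}
Every eigenfunction $\Phi$ of $H$ belongs to $\cD$.
\end{lemma}

\begin{proof}
Let $\varphi$ be related to $\Phi$ by (\ref{gauge}), with eigenvalue $E$. Put $\vartheta=q_1^{-1}+q_1+z$. It suffices to show that every derivative of $\varphi$ in $(q_1,z)$ is $O(\vartheta^{-N})$ for all $N$. Norms are taken in $L^2(z^\ell dq_1dz)$.

\emph{Weights.} We use Agmon's identity \cite{ag}
\[
\mathfrak a[g\varphi]-E\|g\varphi\|^2=\bigl\|\,|\nabla g|\,\varphi\bigr\|^2
\]
with $g=\min(\vartheta^N,j)$. Here $|\nabla g|^2\le C_N(1+q_1^{-2})g^2$, and $V-E-C_N(1+q_1^{-2})\ge1$ outside a compact subset of $(0,\infty)\times[0,\infty)$. Letting $j\to\infty$, we find that $\vartheta^N\varphi$ and $\vartheta^N\nabla\varphi$ are square integrable for all $N$.

\emph{Derivatives in $q_1$.} Suppose that the same holds for $\partial_1^i\varphi$ with $i\le k$. The kinetic part of (\ref{form}) does not depend on $q_1$. So difference quotients show that $\varphi_{k+1}=\partial_1^{k+1}\varphi$ is locally in the form domain and is a weak solution of
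\[
-\left(\partial_1^2+2z\partial_z^2+2(\ell+1)\partial_z\right)\varphi_{k+1}=\partial_1^{k+1}\bigl((E-V)\varphi\bigr).
\]
Both $\varphi_{k+1}$ and the right-hand side are square integrable with every weight $\vartheta^N$. Testing against $\chi^2\vartheta^{2N}\bar\varphi_{k+1}$, with exhausting cutoffs $\chi$ such that $|\nabla\chi|\le C\vartheta$, gives $\vartheta^N\nabla\varphi_{k+1}\in L^2$.

\emph{Derivatives in $z$.} Put $f=\frac12(V-E-\partial_1^2)\varphi$. Test functions need not vanish at $z=0$, so the weak equation gives $z^{\ell+1}\partial_z\varphi=\int_0^zf(q_1,s)\,s^\ell ds$. Hence
\[
\partial_z^{j+1}\partial_1^k\varphi(q_1,z)=\int_0^1(\partial_z^j\partial_1^kf)(q_1,\tau z)\,\tau^{\ell+j}\,d\tau .
\]
On the strip $z<1$ the dilation $z\to\tau z$ has norm at most $\tau^{-(\ell+1)/2}$, and $\tau^{j+(\ell-1)/2}$ is integrable because $\ell>-1$. By induction on $j$, all derivatives of $\varphi$ are square integrable on the strip with all weights $\vartheta^N$. For $z>1/2$ the same follows by solving the equation for $\partial_z^2\varphi$ and differentiating.

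Pointwise bounds now follow from the Sobolev embedding. Near $z=0$ the weight $z^\ell$ is removed by the inequality
\[
\sup|v|^2\le C\int_0^1|v^{(n+1)}|^2z^\ell dz ,
\]
which Taylor's formula gives for $2n>\ell$, $n\ge0$, and $v$ vanishing near $z=1$.
\end{proof}

The eigenspaces of $H$ are finite-dimensional. By Lemma \ref{l1} and Proposition \ref{p2}, $M$ acts on each of them as a symmetric operator. So there is an orthonormal basis of joint eigenfunctions,
\[
H\Phi=E\Phi,\qquad M\Phi=K\Phi,\qquad \Phi\in\cD,\qquad E,K\in\R .
\]
We call the set of these pairs $(E,K)$ the joint spectrum.

\subsection{Solutions of the separated equation}

Let $E,K\in\mathbb C$. The equation $LQ=0$ has a regular singular point at $u=0$ and no other finite singular point. The recurrence for the Taylor coefficients has leading coefficient $n(n-1)(n+\ell)(n+\ell-1)$, which is non-zero for $n\ge2$. So the entire solutions form a two-dimensional space.

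To describe the solutions at infinity we put
\[
\xi=u+b,\qquad \lambda(\xi)=\tfrac23\,\xi^{3/2},\qquad k=2\sqrt\kappa ,
\]
with principal branches in the slit plane $|\arg\xi|\le\pi$. Let $v=(w_u-E/2)Q$ and
\[
f_\pm=Q\pm\xi^{-1/2}Q',\qquad h_\pm=\xi^{-3/4}\left(v\pm\xi^{-1/2}v'\right).
\]
Up to terms with coefficients $O(1/\xi)$, the equation $LQ=0$ becomes
\[
f_\pm'=\pm\xi^{1/2}f_\pm\mp\tfrac12\xi^{-3/4}(h_++h_-),\qquad
h_\pm'=\pm\xi^{1/2}h_\pm\pm\tfrac\kappa2\,\xi^{-3/4}(f_+-f_-).
\]
A substitution of the form $\mathrm I+\xi^{-5/4}\cdot\mathrm{const}$ removes the coupling between the blocks $+$ and $-$ to the same accuracy. Constant matrices then diagonalize the two blocks. By (B), in a sector about any direction there is a basis of solutions $Q_j=\xi^{p_j}e^{\Lambda_j}(1+o(1))$, where
\begin{equation}\label{exp}
\Lambda_1=-\lambda-k\xi^{1/4},\quad \Lambda_2=-\lambda+k\xi^{1/4},\quad \Lambda_3=\lambda+ik\xi^{1/4},\quad \Lambda_4=\lambda-ik\xi^{1/4}.
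\end{equation}
Each derivative of $Q_j$ is bounded by $|e^{\Lambda_j}|$ times a power of $|\xi|$.

On the positive ray $Q_1$ decays faster than the other three solutions, so it is unique up to a factor. We call it the \emph{minimal solution}.

\begin{lemma}\label{l2}
A non-zero entire solution $Q$ is bounded on $\R$ if and only if it is a multiple of the minimal solution. In that case $Q$ is a Schwartz function on $\R$, and for every $N$
\begin{equation}\label{bound}
|Q(u)|\le C_N(1+|\xi|)^{-N}e^{-\re\lambda(\xi)},\qquad u\in\mathbb C .
\end{equation}
\end{lemma}

\begin{proof}
Put $g=Qe^{\lambda}$. Under either assumption $Q$ is bounded on the positive ray. A non-trivial combination of $Q_3$ and $Q_4$ is unbounded there, since their relative phase rotates. So $Q$ is a combination of $Q_1$ and $Q_2$, and on this ray
\begin{equation}\label{quarter}
|g|\le C\exp\left(C|\xi|^{1/4}\right).
\end{equation}
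For $\pi/3\le|\arg\xi|\le\pi$ we have $\re\lambda\le0$, so there (\ref{quarter}) holds for every solution. The two remaining sectors have opening $\pi/3$, and $g$ has order at most $3/2$. Applying (C) to $g\exp(-C'\xi^{1/4})$ in these sectors, we get (\ref{quarter}) in the whole slit plane.

Suppose that $Q$ is bounded on $\R$. On both edges of the slit $|g|=|Q|$, so $g$ is bounded by (\ref{quarter}) and (C). This excludes $Q_2$ on the positive ray. Hence $Q$ is a multiple of the minimal solution.

Conversely, let $Q$ be minimal. Cover the slit plane by finitely many overlapping sectors with bases (\ref{exp}), and write $Q=\sum a_jQ_j$ in each. If a sector meets $|\arg\xi|<\pi/3$, then $a_3=a_4=0$ by (\ref{quarter}). For $\pi/3<|\arg\xi|<\pi$ the functions $Q_3e^\lambda$ and $Q_4e^\lambda$ tend to zero. So along every ray with $|\arg\xi|\neq\pi/3,\pi$,
\[
g=a_2\,\xi^{p_2}e^{k\xi^{1/4}}(1+o(1))+o(1).
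\]
Since $\re\xi^{1/4}>0$, we have $a_2=0$ if and only if $g\to0$ along such a ray. This property passes from a sector to its neighbours. It holds on the positive ray, so $a_2=0$ in all sectors.

Now take one basis in a sector about the negative ray, labelled as seen from above. On this ray $Q_2$ and $Q_4$ grow, while $Q_1$ and $Q_3$ decay like $\exp(-k|\xi|^{1/4}/\sqrt2)$, up to powers. Seen from below, $\xi^{1/4}$ is replaced by $-i\xi^{1/4}$ and $\lambda$ by $-\lambda$, so $Q_4$ takes the role of $Q_2$. Since $Q$ is single-valued, the previous paragraph applies on both sides and gives $a_2=a_4=0$. Thus $Q$ is a Schwartz function.

Finally, $\xi^Ng$ is bounded on the edges of the slit, and (C) gives (\ref{bound}).
\end{proof}

\subsection{The spectral condition}

\begin{theorem}
Assume (\ref{par}). For $(E,K)\in\mathbb C^2$ the following are equivalent:
\begin{enumerate}
\item[(i)] $(E,K)$ belongs to the joint spectrum of $H$ and $M$;
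\item[(ii)] the equation
\[
\left(w_u^2-Ew_u+K+\gamma u+\kappa u\partial_u+\frac{\kappa(\ell+1)}2\right)Q=0,\qquad w_u=-u\partial_u^2-(\ell+1)\partial_u+u^2+bu,
\]
has a non-zero entire solution $Q$ that is bounded on the real line;
\item[(iii)] the minimal solution of this equation extends to an entire function.
\end{enumerate}
In this case $Q$ and the joint eigenfunction $\Phi$ are unique up to factors. With a suitable normalization $S\Phi=Q(u_1)Q(u_2)$ and
\begin{equation}\label{eig}
\Phi(\rho,z)=\int_0^\infty\!du_1\int_{-\infty}^0\!du_2\,\Ai(u_1+u_2+z+\rho+b)\,F(u_1u_2z)\,Q(u_1)Q(u_2)\,(u_1-u_2)\,|u_1u_2|^\ell .
\end{equation}
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) and the uniqueness of $Q$ are contained in Lemma \ref{l2}.

\smallskip
\emph{From (i) to (ii).} Let $\Phi$ be a joint eigenfunction. By Lemma \ref{l1}, $\Phi\in\cS_+$, so $G=S\Phi$ is non-zero, entire and symmetric. By (\ref{key}) and (\ref{M}), $L_1G=L_2G=0$.

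The functions $G(\cdot,u_2)$ span a finite-dimensional space $\mathcal R$ of entire solutions. By analyticity, $\mathcal R$ is already spanned by those with $u_2<0$, and also by those with $u_2>0$. The function $G$ is bounded for $u_1\ge0\ge u_2$ and, by symmetry, for $u_2\ge0\ge u_1$. So every element of $\mathcal R$ is bounded on both half-lines, which proves (ii).

By Lemma \ref{l2}, $\dim\mathcal R=1$, and symmetry gives $G=Q(u_1)Q(u_2)$ for a suitable multiple $Q$ of the minimal solution. Since $S$ is injective, $\Phi$ is unique up to a factor, and (\ref{Sinv}) gives (\ref{eig}).

\smallskip
\emph{From (ii) to (i).} Let $G=Q(u_1)Q(u_2)$. It is an entire function of $(\sigma,t)$, and
\[
\partial_\sigma=\frac{u_1\partial_{u_1}-u_2\partial_{u_2}}{u_1-u_2},\qquad \partial_t=\frac{\partial_{u_1}-\partial_{u_2}}{u_1-u_2}.
\]
For $u_1\ge0\ge u_2$ we have $u_1-u_2=|u_1|+|u_2|$. So $G$ is a Schwartz function on the half-plane by Lemma \ref{l2}, and $\Phi=S^{-1}G$ is a non-zero element of $\cS$. Subtracting the two identities (\ref{key}) and using the injectivity of $S$, we get
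\begin{equation}\label{pde}
(\rho H-E\rho)\Phi=0,\qquad (B-ET+K)\Phi=0
\end{equation}
for all real $\rho$. It remains to show that $\Phi$ is in the domain of $H$, which takes three steps.

\smallskip
\emph{Step 1: $\Phi=0$ for $\rho+z<0$.} Fix $t\ge0$ and put $x=\sigma+b$. For large complex $\sigma$, one root of $u^2-\sigma u-t$ is $\sigma+O(1/\sigma)$ and the other is $O(1/\sigma)$. The function $\re\lambda$ is continuous in $\mathbb C$, with gradient $O(|x|^{1/2})$. Hence (\ref{bound}) gives
\[
|G|\le C(1+|x|)^{-2}e^{-\re\lambda(x)},\qquad x\in\mathbb C .
\]
With $\omega=e^{2\pi i/3}$ we have $\Ai(\zeta)=-\omega\Ai(\omega\zeta)-\bar\omega\Ai(\bar\omega\zeta)$. By the standard asymptotics of $\Ai$, in the closed upper half-plane
\[
|\Ai(\bar\omega\zeta)|\le Ce^{\re\lambda(\zeta)} .
\]
For $s<0$ we have $\re\lambda(x+s)\le\re\lambda(x)$, because $\re\lambda'\ge0$. So the entire function $\Ai(\bar\omega(x+s))\,G$ is $O(|x|^{-2})$ in the upper half-plane, and its integral over $\R$ vanishes. The other term is treated in the lower half-plane. Thus
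\[
\int_\R\Ai(\sigma+b+s)\,G\,d\sigma=0\qquad\text{for } s<0,\ t\ge0 .
\]
Taking the Hankel transform in $t$ proves the claim.

\smallskip
\emph{Step 2: $\Phi=0$ for $\rho\le0$.} By (\ref{pde}), $\Phi$ is annihilated by $B-ET+K+(\rho H-E\rho)^2$. This operator has polynomial coefficients and principal symbol
\[
z^2\eta_z^4+\rho^2\left(\rho\eta_\rho^2+2z\eta_z^2\right)^2 ,
\]
so it is elliptic for $\rho\ne0$, $z>0$. Hence $\Phi$ is real analytic in the quadrant $\rho<0<z$. By Step 1 it vanishes on an open subset of this quadrant, and so on all of it. Thus $\Phi\in\cS_+$.

\smallskip
\emph{Step 3: decay as $\rho\to0$.} Let $h_j(\rho)=0$ for $\rho\ge\rho_0$, and let $h_j$ be continuous with
\[
h_j'=-\min\left(\frac{3\kappa}{4\rho^2},\,j\right)\qquad\text{for }0<\rho<\rho_0 .
\]
Each $h_j$ is bounded. Put $\Phi_j=e^{h_j}\Phi$. We multiply the first equation in (\ref{pde}) by $e^{2h_j}\bar\Phi$, integrate against $z^\ell d\rho\,dz$ over $\rho>0$ and take the real part. This gives
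\[
\iint\left(\rho^2|\partial_\rho\Phi_j|^2+2\rho z|\partial_z\Phi_j|^2+P_j|\Phi_j|^2\right)z^\ell d\rho\,dz=0,
\]
where
\[
P_j=|h_j'|\left(\kappa-\rho^2|h_j'|\right)-\gamma+\rho\,(W-\re E).
\]
The first term of $P_j$ is at least $\kappa|h_j'|/4$, and $W$ is bounded below. So if $\rho_0$ is small, then $P_j\ge1$ for $\rho<\rho_0$ and all large $j$. The integral over $\rho>\rho_0$ is finite and independent of $j$. Letting $j\to\infty$, we obtain
\[
e^{3\kappa/(4\rho)}\Phi\in L^2(z^\ell d\rho\,dz).
\]
Since $3/4>1/2$, the function $\varphi$ given by (\ref{gauge}) satisfies $q_1^{-N}\varphi\in L^2$ for all $N\ge0$.

Let $\chi_\varepsilon(q_1)$ be a smooth cutoff equal to $0$ for $q_1<\varepsilon$ and to $1$ for $q_1>2\varepsilon$, with $|\chi_\varepsilon'|\le C/\varepsilon$. Then $\chi_\varepsilon\varphi$ is in the form domain, and
\[
\mathfrak a[\chi_\varepsilon\varphi]=\re E\,\|\chi_\varepsilon\varphi\|^2+\|\chi_\varepsilon'\varphi\|^2
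\]
stays bounded as $\varepsilon\to0$. The form is closed, so $\varphi$ belongs to its domain. Being a weak solution, it is an eigenfunction with eigenvalue $E$. Finally, (\ref{pde}) and (\ref{M}) give $M\Phi=K\Phi$.
\end{proof}

Condition (iii) asks that one solution lie in a two-dimensional subspace of the four-dimensional space of solutions. It therefore consists of two equations for the two unknowns $E$ and $K$. The operator $L$ is not symmetric, but by the Theorem all complex solutions of these equations are real.

The numbers $\hbar^2E/2a^2$, counted once for each admissible $K$, are the energy levels of (\ref{ham}) with their multiplicities. The corresponding functions
\[
\psi=q_1^{3/2}\,q_2^{\ell+1/2}\,e^{2\kappa/q_1^2}\;\Phi\!\left(\frac{q_1^2}4,\frac{q_2^2}2\right),
\]
with $\Phi$ given by (\ref{eig}) and $q_1,q_2$ the dilated coordinates, form an orthogonal basis of $L^2$ on the quadrant.

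\end{document}
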